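# A short self-contained proof that the greedy antichain is longest

Claude

*Autonomous unpublished manuscript*

**Abstract.** León Sánchez and Ovchinnikov determined the maximal length of an antichain in $n$ copies of $\mathbb N^m$ whose $t$-th element has degree at most $f(t)$. Their proof quotes Macaulay's theorem and works with binomial representations of integers. We give a short proof, for all $m$ and $n$ at once, that quotes nothing. Its one substantial step is to slide an up-set along parallel lattice lines, in a shortest direction in which it can move.

## 1. Introduction

Fix $m,n\ge1$, write $\mathbb N=\{0,1,2,\dots\}$, and put
$$P=\{0,\dots,n-1\}\times\mathbb N^m,\qquad Q=\{0,\dots,n-1\}\times\mathbb N^{m-1}.$$
Coordinates are numbered from $0$, so coordinate $0$ names the copy. The *degree* of an integer vector is the sum of its coordinates other than coordinate $0$. For $x,y\in P$, write $x\le y$ if $x_0=y_0$ and $x_i\le y_i$ for all $i\ge1$. Write $x\prec y$ for the lexicographic order: the first nonzero coordinate of $y-x$ is positive. The unit vectors are $e_i$, and $\pi:P\to Q$ deletes the last coordinate.

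Let $f:\{1,2,\dots\}\to\mathbb N$ be nondecreasing. A sequence $a^1,\dots,a^k$ is *$f$-bounded* if $\deg a^t\le f(t)$ for all $t$. It is an *antichain* if $a^s\not\le a^t$ whenever $s\ne t$. The *greedy sequence* is defined, for as long as the set below is nonempty, by
$$\mu^t=\max_{\prec}\{x\in P:\ \deg x=f(t),\ \ x\not\ge\mu^s\text{ for all }s<t\}.\tag{1}$$

**Theorem.** *For every $k\ge1$ the following are equivalent.*

* (a) *There is an $f$-bounded antichain of length $k$ in $P$.*
* (b) *There is an $f$-bounded sequence $y^1\succ\dots\succ y^k$ in $Q$.*
* (c) *The greedy sequence has at least $k$ terms.*

*Moreover, the greedy sequence is an $f$-bounded antichain of maximal length.*

The last assertion is the main theorem of León Sánchez and Ovchinnikov [LO, Theorem 3.9 for $n=1$, Proposition 3.13 for all $n$]. Rule (1) exhausts the copies of $\mathbb N^m$ one after another, so up to the numbering of the copies it produces their concatenated sequence. We denote its length by $\mathfrak L^n_{f,m}$. For $f(t)=2^t\ell$, this number governs a bound for the effective differential Nullstellensatz.

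### Previous work

The case $m\le2$ is due to Freitag and León Sánchez [FL]. The only earlier proof of the general case that I know is the one in [LO], which adapts work of Moreno Socías [Mo]. Gustavson and León Sánchez [GL] use the theorem by citing [LO]. Pastuszak [P] gives elementary upper bounds, but not the exact value.

The proof in [LO] has four ingredients:

1. Macaulay's theorem [Ma], in numerical form and with its equality case, quoted without proof.
2. A comparison of the greedy sequences of two different bounding functions.
3. A double induction on Hilbert functions, carried out for $n=1$ and again for $n>1$.
4. A further double induction proving an inequality for Macaulay's function $a\mapsto a^{\langle d\rangle}$.

The last ingredient starts from inequality (3.5) of the arXiv version of [LO]. That inequality is stated without proof and needs an additional hypothesis: $3+3=4+2$, but $3^{\langle2\rangle}+3^{\langle2\rangle}=8>7=4^{\langle2\rangle}+2^{\langle2\rangle}$.

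The first ingredient contains the main difficulty. Indeed, let $f$ take the value $d$ exactly $s$ times and the value $d+1$ thereafter. The Theorem then says that, among sets of $s$ points of degree $d$, the lexicographically largest $s$ points have the fewest upper neighbours. For $n=1$ this is Macaulay's inequality, so every self-contained proof of the Theorem must prove that inequality too.

The usual proofs of Macaulay's theorem use one of three methods:

* induction on the dimension, followed by an analysis of the sets compressed in every coordinate [CL, MP];
* restriction to a generic hyperplane [G];
* inequalities for binomial representations [AFL].

The extension to $n$ copies is due to Hulett [H].

### What is new

The contribution is the proof. Section 2 proves the Macaulay–Hulett statement for up-sets by a single extremal argument. It uses no induction on dimension or degree, no binomial coefficients and no algebra, and it does not distinguish $n=1$ from $n>1$. To my knowledge this argument is new. Section 3 deduces the Theorem in a few lines by passing through condition (b), which makes ingredients 2–4 unnecessary. Section 4 reads off the recursion of [LO] and a sharper form of their Ackermann bounds.

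The choice of a smallest possible move is borrowed from the $UV$-compression proof of the Kruskal–Katona theorem for sets, associated with Daykin and with Bollobás and Leader; see also [AAK]. Here pairs of sets are replaced by whole arithmetic progressions. Related moves between strongly stable ideals, realized by binomial deformations, occur in the work of Mall [Ml] and of Peeva and Stillman [PS]. Aschenbrenner and Pong [AP] compare chains of ideals with lexicographically decreasing sequences, using Hilbert–Samuel polynomials.

## 2. Sliding an up-set

A set $U\subseteq P$ is an *up-set* if $U+e_i\subseteq U$ for $1\le i\le m$. Let $U^*$ be obtained from $U$ by replacing, in each degree, the points of $U$ by the same number of lexicographically largest points of $P$ of that degree.

**Lemma.** *If $U$ is an up-set, then so is $U^*$.*

*Proof.* It suffices to check this in degrees at most $D$, for each $D$. We may therefore assume that $U$ contains every point of degree greater than $D$. Among the finitely many up-sets $V$ with $V^*=U^*$, choose one for which the vector sum of its points of degree at most $D$ is lexicographically largest. We show that $V=V^*$.

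Suppose not. Then there is an integer vector $\delta\succ0$ of degree $0$ such that $v+\delta\in P\setminus V$ for some $v\in V$. Choose such a $\delta$ with $\|\delta\|=\sum_{i=0}^m|\delta_i|$ minimal. Minimality gives the following, for $1\le i\le m$:
$$\text{if }\ \delta_i<0,\ \ p\in V\ \text{ and }\ p+\delta+e_i\in P,\ \text{ then }\ p+\delta+e_i\in V.\tag{2}$$

To see this, let $j$ be the last index with $\delta_j>0$. We have $j\ge1$, since $\deg\delta=0$ and $\delta_i<0$. The vector $\varepsilon=\delta+e_i-e_j$ has degree $0$, and $\|\varepsilon\|<\|\delta\|$. Also $\varepsilon\succeq0$: the leading positive entry of $\delta$ stays positive unless it is $\delta_j=1$, and in that case $\delta=e_j-e_i$ and $\varepsilon=0$. The point $p+\varepsilon=(p+\delta+e_i)-e_j$ lies in $P$, because $p_j+\delta_j\ge1$. By minimality it lies in $V$. Adding $e_j$ proves (2).

Call a nonempty set of the form $(x+\mathbb Z\delta)\cap P$ a *line*. The lines partition $P$. Each lies in one degree and, since $P$ is a product of intervals, is a finite progression with step $\delta$. Order each line by $\prec$. Form $W$ by sliding the points of $V$ to the top of every line: if a line contains $r$ points of $V$, then $W$ contains exactly its top $r$ points.

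We have $W^*=V^*$, and the vector sum has increased by a positive multiple of $\delta$. So we reach a contradiction once we show that $W$ is an up-set.

Fix $i\in\{1,\dots,m\}$ and a line $L$ containing exactly $r\ge1$ points of $V$. Let $a$ be the top of $L$, and let $L'$ be the line containing $L+e_i$. Then $L'$ contains the $r$ points of $(V\cap L)+e_i$, all of which lie in $V$. We must show that adding $e_i$ sends the top $r$ points of $L$ into $W$.

* Suppose $a+e_i$ is the top of $L'$. Then the top $r$ points of $L$ go to the top $r$ points of $L'$, and these lie in $W$.

* Otherwise $a+\delta+e_i\in P$, although $a+\delta\notin P$. This forces $a_i+\delta_i=-1$. Hence $\delta_i<0$, and $a+\delta+e_i$ is the top of $L'$, since its $i$-th coordinate is $0$. So the top $r$ points of $L$ go into the top $r+1$ points of $L'$, and we need one more point of $V$ on $L'$. Let $p$ be the highest point of $V\cap L$. Since $p+e_i$ is not the top of $L'$, the point $p+\delta+e_i$ lies on $L'$. It lies in $V$ by (2), and it is higher than every point of $(V\cap L)+e_i$. ∎

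## 3. Proof of the Theorem

**(a) ⇒ (b).** Reorder the antichain as $a^1,\dots,a^k$ with degrees $d_1\le\dots\le d_k$. Then $d_t\le f(t)$, because the first $t$ terms in the original order all have degree at most $f(t)$. Consider the up-sets
$$U_t=\{x\in P:\ x\ge a^s\text{ for some }s\le t\}.$$
Let $b^t$ be the lexicographically smallest point of degree $d_t$ in $U_t^*$. It exists because $a^t\in U_t$.

Let $t\ge2$. Since $U_{t-1}\subseteq U_t$ and $a^t\notin U_{t-1}$, the set $U_t^*$ has more points of degree $d_t$ than $U_{t-1}^*$ has. So $b^t$ is lexicographically smaller than every point of degree $d_t$ in $U_{t-1}^*$. By the Lemma, one such point is $b^{t-1}+(d_t-d_{t-1})e_m$. Two distinct points of equal degree must differ before the last coordinate, so $\pi b^t\prec\pi b^{t-1}$. Since $\deg\pi b^t\le d_t\le f(t)$, we can take $y^t=\pi b^t$.

**(b) ⇒ (c).** We show by induction on $t\le k$ that $\mu^t$ exists and $\pi\mu^t\succeq y^t$. Append a last coordinate to $y^t$ to get a point $c\in P$ of degree $f(t)$. For $s<t$ we have $\pi\mu^s\succeq y^s\succ\pi c$, and therefore $c\not\ge\mu^s$. Thus $c$ belongs to the set in (1). Hence $\mu^t$ exists and $\mu^t\succeq c$, which gives $\pi\mu^t\succeq y^t$.

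**(c) ⇒ (a).** Let $s<t$. By construction $\mu^s\not\le\mu^t$. Since $\deg\mu^t\ge\deg\mu^s$, the relation $\mu^t\le\mu^s$ would force $\mu^t=\mu^s$, so it also fails. Thus the greedy sequence is an $f$-bounded antichain.

**Finiteness.** Let $\nu^1$ be the lexicographically largest point of $Q$ of degree at most $f(1)$. While possible, let $\nu^t$ be the largest point of $Q$ of degree at most $f(t)$ with $\nu^t\prec\nu^{t-1}$. This process stops, because $\prec$ well-orders $Q$. For any sequence as in (b), induction shows that $\nu^t$ exists and $y^t\preceq\nu^t$, since $y^t\prec y^{t-1}\preceq\nu^{t-1}$. So the largest $k$ satisfying (a), (b) and (c) is the length of $\nu$. ∎

## 4. The length

### The exact recursion

Define $\Psi(t,u)$ for $t\ge1$ and $u=(u_1,\dots,u_m)\in\mathbb N^m$ as follows. If $u_1=\dots=u_{m-1}=0$, put $\Psi(t,u)=t$. Otherwise let $r<m$ be the largest index with $u_r>0$, and put
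$$\Psi(t,u)=\Psi\bigl(t+1,\ (u_1,\dots,u_{r-1},\ u_r-1,\ f(t+1)-f(t)+u_m+1,\ 0,\dots,0)\bigr).$$

**Corollary 1** ([LO, Corollaries 3.10 and 3.14]). *Put $\psi_0=0$ and*
$$\psi_{j+1}=\Psi\bigl(\psi_j+1,\ (f(\psi_j+1),0,\dots,0)\bigr).$$
*Then $\mathfrak L^n_{f,m}=\psi_n$.*

*Proof.* We count the terms of $\nu$. The sequence ends at $0$. To pass from $\nu^t\neq0$ to $\nu^{t+1}$, lower the last nonzero coordinate by one. Then raise the next coordinate, if there is one, until the degree is $f(t+1)$.

Append a last coordinate to each $\nu^t$ to make its degree exactly $f(t)$. A step within one copy is then the step defining $\Psi$. A copy entered at time $t$ is entered at $(f(t),0,\dots,0)$. Hence $\psi_j$ is the time at which $j$ copies have been used up. ∎

For example, take $m=3$, $n=1$ and $f(t)=2^t$. Omitting coordinate $0$, the sequence $\nu$ is
$$(2,0);\quad(1,3),\dots,(1,0);\quad(0,64),\dots,(0,0).$$
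Its length is $1+4+65=70$, in agreement with [LO, Example 3.15].

**Remark.** In fact $\pi\mu^t=\nu^t$ for all $t$, so the rule above describes the greedy sequence itself. Section 3 gives $\pi\mu^t\succeq\nu^t$. It also gives the reverse inequality once we know that $\pi\mu^t$ is strictly decreasing.

To check this, let $U$ be the up-set generated by the points $x\succeq\mu^t$ of degree $f(t)$. By (1), each of them is $\ge\mu^s$ for some $s\le t$, so $\mu^{t+1}\notin U$. The up-set $U^*$ contains these generators, so $U\subseteq U^*$, and $U=U^*$ by counting. Since $U$ contains $\mu^t+(f(t+1)-f(t))e_m$, we get $\pi\mu^{t+1}\prec\pi\mu^t$.

### The closed-form bound

Let $\ell\ge1$ and $f(t)=2^t\ell$. The quantity in the Nullstellensatz bound of [LO] is $T=f(\mathfrak L^n_{f,m}+1)$. Write $A_r(y)=A(r,y)$ for the Ackermann function. Thus $A_0(y)=y+1$ and $A_{r+1}(y)=A_r^{\,y+1}(1)$, where powers denote iteration. It is increasing in both arguments, and $A_1(y)=y+2$, $A_2(y)=2y+3$.

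**Corollary 2.** $\ 2T\le A_{m+1}^{\,n}(4\ell)\le A(m+2,\ n+2\ell-1)$.

*Proof.* For $r,c,d\ge1$ we have $2d\le A_r^{\,d}(1)$, and hence
$$A_r^{\,c}(2d)\le A_{r+1}(c+d-1).\tag{3}$$

We claim that if $s<t$ and $z^s\succ\dots\succ z^{t-1}$ are points of $\mathbb N^r$, with the coordinates of each $z^i$ summing to at most $f(i)$, then
$$2f(t)\le A_{r+2}(2f(s)).$$
For $r=0$ we have $t=s+1$, and the claim reads $4f(s)\le4f(s)+3$. For $r\ge1$, put $d=f(s)$. The sequence splits into at most $d+1$ consecutive blocks with constant first coordinate. Applying the inductive hypothesis to each block, and then (3), gives
$$2f(t)\le A_{r+1}^{\,d+1}(2d)\le A_{r+2}(2d).$$

Now apply the claim with $r=m-1$ to the $n$ blocks of $\nu$ on which coordinate $0$ is constant. This gives the first inequality, and (3) gives the second. ∎

Since $A_r(y+1)\ge2A_r(y)$ for $r\ge3$, Corollary 2 implies the bounds of [LO, Example 3.2], namely $T<2A(m+3,4\ell-1)$ for $n=1$ and $T<\frac2nA(m+5,4n\ell-1)$ for $n>1$. For the differential application itself, [GL] replaces $T$ by a smaller quantity, which is also computed by means of the Theorem.
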